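\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Fl}{F^{\perp}}

\title[Flag representation of mixed volumes]{A short proof of the flag representation of mixed volumes of two convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hug, Rataj and Weil expressed the mixed volumes of two convex bodies in general position as integrals of a universal kernel against a product of flag measures. We give a short proof of their theorems. The kernel is obtained by applying polynomials in two averaging operators to a squared determinant. The two curvature formulas on which the representation rests are both derived from one elementary lemma on projections. We also determine exactly when the integral exists.
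\end{abstract}

\maketitle

\section{Introduction}

For convex bodies $K,L$ in $\rd$, $d\ge2$, the volume of $K+tL$ is a polynomial in $t\ge0$. Up to binomial factors, its coefficients are the mixed volumes $V(K[k],L[d-k])$. For $k=1$, the contributions of the two bodies are separated by the classical formula
$$
V(K[1],L[d-1])=\frac1d\int_{S^{d-1}}h_K(u)\,S_{d-1}(L,du),
$$
with the support function of $K$ and the surface area measure of $L$. For $2\le k\le d-2$, generalized zonoids admit product formulas over Grassmannians, but these do not extend to arbitrary bodies. Hug, Rataj and Weil \cite{HRW} therefore passed to flag manifolds. For $k+l=d$ they obtained a representation
$$
V(K[k],L[l])=\iint f_{k,l}(u,U,v,V)\,\Omega_k(K;d(u,U))\,\Omega_l(L;d(v,V))
$$
by flag measures, with a kernel that does not depend on the bodies. It holds under a general position assumption, and a truncated version holds without any assumption. The result was extended to several bodies in \cite{HRW18}. Related formulas for projection functions are due to Hinderer \cite{H02} and to Goodey, Hinderer, Hug, Rataj and Weil \cite{GHHRW}.

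The proof in \cite{HRW} has three ingredients. The first is a curvature formula for $\Omega_k$, based on Jacobians computed by Rother and Z\"ahle \cite{RoZ92}. The second is a curvature formula for mixed volumes, taken from the translative integral geometry of Rataj and Z\"ahle \cite{RZ95}. The third is the solution of an integral equation on a product of Grassmannians. For this, the exterior powers are decomposed, a family of products of subspaces is introduced, their integrals are expanded with a matrix of coefficients, the matrix is shown to be regular, and a linear system is solved. The same matrix is used in \cite{GHHRW}, where an explicit solution for one Grassmannian is also obtained with the help of a combinatorial identity.

Here we keep this outline and give new proofs of all three ingredients. The integral operator in question already appears in \cite[Section 5]{HRW}, where it is shown to be bijective on a finite-dimensional space. Our point is that one can work with the operator alone. On the span of its kernel functions it is injective for a trivial reason, so its inverse there is a polynomial in the operator. This gives the existence, the continuity and the required bound of the solution at once, and nothing has to be computed.

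The two curvature formulas follow from the fact that a certain linear map is almost everywhere one-to-one on the normal cone bundle of a convex body (Lemma \ref{proj}). This is a version, for general bodies, of the familiar tiling of the projection of a polytope by projections of faces, which was applied to mixed volumes by Betke \cite{B92} and Schneider \cite{S94}. The corresponding formula for projection volumes is due to Hug \cite{Hug99}; in \cite[Lemma 4.1]{GHHRW} it is deduced from \cite{RZ95}. The device of treating a Minkowski sum as a projection of a product comes from \cite{S94}, and it was combined with Hug's formula in \cite{HRW18}. We use none of these results. Apart from the area formula and basic convexity, we only need the description of the normal bundle recalled in Section \ref{prelim}.

The paper is arranged as follows. Section \ref{prelim} contains notation and the projection lemma, and Section \ref{flag} treats flag measures. The two theorems of \cite{HRW} are stated in Section \ref{results}. After a lemma in Section \ref{grass}, they are proved in Sections \ref{pf1} and \ref{pf2}. Section \ref{example} is a supplement, which shows that our integrability condition is necessary and recovers the counterexample of \cite{HRW}.

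\section{Preliminaries}\label{prelim}

Convex bodies are non-empty compact convex sets, and \cite{S} is our general reference for them. We write $\Ha^j$ for Hausdorff measure, $B^d$ for the unit ball, $\kappa_d$ for its volume, and $x|E$ for the orthogonal projection of $x$ to a subspace $E$. The Grassmannians of $j$-dimensional subspaces of $\rd$ and of $u^\perp$ are $G(d,j)$ and $G(u^\perp,j)$. Integration over a Grassmannian, written $dE$, $dU$, and so on, refers to the invariant probability measure. A subspace is identified with an associated simple unit multivector; the sign will not matter. We put $k^*=d-1-k$ and
$$
\Fl(d,j)=\{(u,U):u\in S^{d-1},\ U\in G(u^\perp,j)\}.
$$

For a convex body $C\subset\R^m$, let
$$
N(C)=\{(x,a)\in C\times\R^m:\langle a,y-x\rangle\le0\text{ for all }y\in C\}.
$$
The unit normal bundle $\nor K$ of a convex body $K\subset\rd$ consists of the $(x,u)\in N(K)$ with $\|u\|=1$. We recall its basic properties from \cite{Z86}. It is a compact $(d-1)$-rectifiable set. At $\Ha^{d-1}$-almost every $(x,u)$, its approximate tangent space has an orthonormal basis
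$$
(c_ia_i,s_ia_i),\qquad i=1,\dots,d-1,
$$
where $a_1,\dots,a_{d-1}$ is an orthonormal basis of $u^\perp$, $c_i,s_i\ge0$ and $c_i^2+s_i^2=1$. The quotients $s_i/c_i\in[0,\infty]$ are the generalized principal curvatures, and the $a_i$, which we choose measurably, are the principal directions. For $I\subset\{1,\dots,d-1\}$ put
$$
\BK_I=\prod_{i\in I}s_i\prod_{i\notin I}c_i,\qquad A_I=\textstyle\bigwedge_{i\in I}a_i .
$$
For $1\le k\le d-1$, we collect these data in the finite measure $\mu_k(K;\cdot)$ on $\Fl(d,k^*)$ given by
\begin{equation}\label{mu}
\int g\,d\mu_k(K)=\int_{\nor K}\sum_{|I|=k^*}\BK_I\,g(u,A_I)\,\Ha^{d-1}(d(x,u)).
\end{equation}
Its image under $(u,A)\mapsto u$ is $\binom{d-1}{k}S_k(K,\cdot)$, where $S_k(K,\cdot)$ is the $k$th area measure of $K$.

The following lemma will be used twice, each time together with the area formula for rectifiable sets \cite[3.2.20]{F69}.

\begin{Lemma}\label{proj}
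Let $C\subset\R^m$ be a convex body, let $E$ be a subspace with $0<\dim E<m$, and put $P(x,a)=x|E+a|E^\perp$.
\begin{enumerate}
\item[{\rm (a)}] $P$ maps $N(C)$ into $(C|E)+E^\perp$, and almost every point of this set has exactly one preimage in $N(C)$.
\item[{\rm (b)}] If $w_1,\dots,w_m$ is an orthonormal basis of $\R^m$ and $p_i,q_i\ge0$, then the vectors $P(p_iw_i,q_iw_i)$ span a parallelepiped of volume
$$
\sum_{|H|=\dim E^\perp}\ \prod_{i\in H}q_i\prod_{i\notin H}p_i\ \Big\langle\bigwedge_{i\in H}w_i,E^\perp\Big\rangle^2 .
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $z\in C|E$ and $e\in E^\perp$ let
$$
f(z,e)=\max\{\langle e,y\rangle:y\in C,\ y|E=z\}.
$$
This function is concave in $z$ and convex in $e$. A preimage of $z+e$ has the form $(x,e-b)$ with $x\in C$, $x|E=z$ and $b\in E$. Such a pair lies in $N(C)$ if and only if
$$
f(z',e)\le\langle e,x\rangle+\langle b,z'-z\rangle\qquad\text{for all }z'\in C|E.
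$$
This means that $x$ attains the maximum $f(z,e)$ and that $b$ is a supergradient of $f(\cdot,e)$ at $z$. Both exist if $z$ is interior to $C|E$ in $E$. Further, $x$ is unique if $f(z,\cdot)$ is differentiable at $e$, and $b$ is unique if $f(\cdot,e)$ is differentiable at $z$. Convex functions are differentiable almost everywhere, so Fubini's theorem gives the assertion.

(b) Expand the determinant, taken in the basis $(w_i)$, by multilinearity. The coefficient of $\prod_{i\in H}q_i\prod_{i\notin H}p_i$ is the determinant with columns $w_i|E^\perp$ for $i\in H$ and $w_i|E$ for $i\notin H$. It vanishes unless the former vectors are a basis of $E^\perp$. In that case, column operations replace $w_i|E$ by $w_i$ for $i\notin H$. What remains is the Gram determinant of the $w_i|E^\perp$, $i\in H$, which equals $\langle\bigwedge_{i\in H}w_i,E^\perp\rangle^2$.
\end{proof}

\section{Flag measures}\label{flag}

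Let $1\le k\le d-1$. The $k$th flag measure of a convex body $K\subset\rd$ is the finite measure on $\Fl(d,k^*)$ defined by
\begin{equation}\label{Omega}
\int g\,d\Omega_k(K)=\tilde\gamma(d,k)\int_{G(d,k+1)}\int_{S^{d-1}\cap W}g(u,W^\perp)\,S_k^W(K|W,du)\,dW;
\end{equation}
see \cite[Section 3]{HRW}. Here $S_k^W$ is the surface area measure in the space $W$, and $\tilde\gamma(d,k)>0$ is a normalizing constant whose value plays no role.

For a bounded or nonnegative Borel function $g$ on $\Fl(d,j)$, we set
$$
(Tg)(u,A)=\int_{G(u^\perp,j)}\langle A,U\rangle^2g(u,U)\,dU .
$$
The next formula is the first ingredient mentioned in the introduction.

\begin{Proposition}\label{flagcurv}
There is a constant $\gamma_k>0$, depending only on $d$ and $k$, such that
$$
\int g\,d\Omega_k(K)=\gamma_k\int Tg\,d\mu_k(K)
$$
for all convex bodies $K$ and all bounded or nonnegative Borel functions $g$.
\end{Proposition}

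\begin{proof}
We may assume that $g\ge0$. Fix $E\in G(d,k)$ and consider the map $(x,u,r)\mapsto P(x,ru)$ on $\nor K\times(0,\infty)$. Its differential takes an orthonormal basis to the vectors $P(c_ia_i,rs_ia_i)$ and $P(0,u)$. By Lemma \ref{proj}(b), the Jacobian vanishes for $u\in E$ and otherwise equals
$$
r^{k^*}\sum_{|I|=k^*}\BK_I\langle A_I\wedge u,E^\perp\rangle^2
=r^{k^*}\|u|E^\perp\|^2\sum_{|I|=k^*}\BK_I\langle A_I,E^\perp\cap u^\perp\rangle^2 .
$$
By Lemma \ref{proj}(a), almost every $z+e\in(K|E)+E^\perp$ has a unique preimage $(x,u,r)$. We denote its second entry by $u_{z,e}$ and put $W=E+\R e=E+\R u_{z,e}$. Apply the area formula to the function $g(u,E^\perp\cap u^\perp)$ on the set $\{r\|u|E^\perp\|\le1\}$, and carry out the integration over $r$. This gives
\begin{multline}\label{fixedE}
\frac1{d-k}\int_{\{u\notin E\}}\|u|E^\perp\|^{2+k-d}\,\langle A,E^\perp\cap u^\perp\rangle^2\,g(u,E^\perp\cap u^\perp)\,\mu_k(K;d(u,A))\\
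=\int_{B^d\cap E^\perp}\int_{K|E}g(u_{z,e},W^\perp)\,dz\,de .
\end{multline}
The part of the boundary of $K|W$ that faces in direction $e$ is a graph over $K|E$, and $u_{z,e}$ is its outer unit normal above $z$. Projecting this graph to $E$ multiplies area by $\langle u_{z,e},e/\|e\|\rangle$. Hence the inner integral on the right is
$$
\int_{S^{d-1}\cap W}g(u,W^\perp)\,\max\{\langle u,e/\|e\|\rangle,0\}\,S^W_k(K|W,du),
$$
also if $K|W$ has no interior points in $W$.

Now average \eqref{fixedE} over $E$. On the right, the pair $(W,e/\|e\|)$ has a rotation invariant distribution. So $W$ is uniform and, given $W$, the vector $e/\|e\|$ is uniform in $S^{d-1}\cap W$. By \eqref{Omega}, the average is a positive constant times $\int g\,d\Omega_k(K)$.

On the left, fix $u$. The measure $\|u|E^\perp\|^{2+k-d}\,dE$ is finite, since the exponent exceeds $-\dim E^\perp$, and its mass does not depend on $u$. Its image under $E\mapsto E^\perp\cap u^\perp$ is invariant under the orthogonal maps fixing $u$, and is therefore a multiple of $dU$ on $G(u^\perp,k^*)$. So the average is a positive constant times $\int Tg\,d\mu_k(K)$.
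\end{proof}

\section{Representation of mixed volumes}\label{results}

From now on, $k,l\in\{1,\dots,d-1\}$ and $k+l=d$, so that $k^*+l^*=d-2$. We write
$$
V_{k,l}(K,L)=\binom dk V(K[k],-L[l]).
$$
For $(u,A)\in\Fl(d,k^*)$ and $(v,B)\in\Fl(d,l^*)$, let $\theta=\angle(u,v)$ and
$$
\Delta(u,A,v,B)=\|A\wedge u\wedge B\wedge v\|^2\le\|u\wedge v\|^2=\sin^2\theta .
$$
For $0<\theta<\pi$, let
$$
F_{k,l}(\theta)=\frac1{d\kappa_d}\,\frac\theta{\sin\theta}\int_0^1\left(\frac{\sin\tau\theta}{\sin\theta}\right)^{k^*}\left(\frac{\sin(1-\tau)\theta}{\sin\theta}\right)^{l^*}d\tau .
$$
At $0$ and $\pi$ we give $F_{k,l}$ the value $0$. This choice is immaterial, because $F_{k,l}$ will only be multiplied by functions that vanish for $u=\pm v$. From $\sin\theta=\|u+v\|\sin(\theta/2)$ and $\sin(\theta/2)\ge\theta/\pi$ we get
\begin{equation}\label{Fbound}
F_{k,l}(\theta)\le\const\cdot(\theta/\sin\theta)^{d-1}\le\const\cdot\|u+v\|^{1-d}.
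\end{equation}

The second ingredient is the formula of Rataj and Z\"ahle \cite{RZ95}. It is needed only to pass from truncated mixed volumes to mixed volumes.

\begin{Proposition}\label{mixedcurv}
For all convex bodies $K,L\subset\rd$,
$$
V_{k,l}(K,L)=\iint F_{k,l}(\theta)\,\Delta\;d\mu_k(K)\,d\mu_l(L).
$$
\end{Proposition}

\begin{proof}
Let $t>0$. We use Lemma \ref{proj} for $C=K\times tL\subset\R^{2d}$ and $E=\{(z,-z):z\in\rd\}$. Up to a linear change of coordinates, which multiplies volumes by $2^d$, the map $P$ on $N(C)$ is
$$
(x,a,y,b)\mapsto(z,e)=(x-ty,\,a+b),\qquad(x,a)\in N(K),\ (y,b)\in N(L).
$$
Thus almost every $(z,e)\in(K-tL)\times\rd$ has exactly one preimage. For almost every $e$, the bodies $K$ and $L$ have unique support points $x_e$ and $y_e$ in direction $e$. The preimages with $a=0$ then account for $z\in K-ty_e$, and those with $b=0$ for $z\in x_e-tL$. Hence those with $a,b\ne0$ account for a set of points $z$ of volume
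$$
V_d(K-tL)-V_d(K)-t^dV_d(L)=\sum_{l=1}^{d-1}t^l\,V_{k,l}(K,L).
$$

Parametrize the latter preimages by $a=ru$ and $b=r'v$, where $(x,u)\in\nor K$, $(y,v)\in\nor L$ and $r,r'>0$. Primes on curvature data will refer to $L$. In Lemma \ref{proj}(b), we take the basis $(a_i,0)$, $(u,0)$, $(0,a_j')$, $(0,v)$, with $(p,q)$ equal to $(c_i,rs_i)$, $(0,1)$, $(tc'_j,r's'_j)$, $(0,1)$, respectively. Only sets $H$ containing the indices of $u$ and $v$ contribute. Since $E^\perp=\{(e,e):e\in\rd\}$, the squared scalar products are $2^{-d}\Delta(u,A_I,v,A'_J)$. So the Jacobian of $(x,u,r,y,v,r')\mapsto(z,e)$ is
$$
\sum_{l=1}^{d-1}t^l\,r^{k^*}(r')^{l^*}\sum_{|I|=k^*}\sum_{|J|=l^*}\BK_I\,\BK'_J\,\Delta(u,A_I,v,A'_J).
$$
Applying the area formula on $\{\|e\|\le1\}$ and comparing the coefficients of $t^l$, we obtain
$$
\kappa_dV_{k,l}(K,L)=\iint_{\{u\ne\pm v\}}\bigg(\iint_{\substack{r,r'>0\\ \|ru+r'v\|\le1}}r^{k^*}(r')^{l^*}\,dr\,dr'\bigg)\Delta\;d\mu_k(K)\,d\mu_l(L).
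$$
Use polar coordinates in the plane of $u$ and $v$, that is,
$$
r=\varrho\,\frac{\sin\tau\theta}{\sin\theta},\qquad r'=\varrho\,\frac{\sin(1-\tau)\theta}{\sin\theta},\qquad dr\,dr'=\frac{\varrho\,\theta}{\sin\theta}\,d\varrho\,d\tau,
$$
with $\varrho=\|ru+r'v\|$ and $0<\tau<1$. They show that the bracket is $\kappa_dF_{k,l}(\theta)$.
\end{proof}

For $\ep>0$, the function $F^{(\ep)}_{k,l}(\theta)=F_{k,l}(\theta)\mathbf 1\{\theta\le\pi-\ep\}$ is bounded, by \eqref{Fbound}. The truncated mixed volume of \cite{HRW} is
\begin{equation}\label{Veps}
V_{k,l}^{(\ep)}(K,L)=\iint F^{(\ep)}_{k,l}(\theta)\,\Delta\;d\mu_k(K)\,d\mu_l(L);
\end{equation}
there it is written out, according to \eqref{mu}, as an integral over $\nor K\times\nor L$. By Proposition \ref{mixedcurv}, it increases to $V_{k,l}(K,L)$ as $\ep\searrow0$.

We can now state the two theorems of Hug, Rataj and Weil.

\begin{Theorem}\label{main}
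There is a continuous function $\varphi^{k,l}$ on $\Fl(d,k^*)\times\Fl(d,l^*)$ such that, for all convex bodies $K,L\subset\rd$ and all $\ep>0$,
$$
V_{k,l}^{(\ep)}(K,L)=\iint F^{(\ep)}_{k,l}(\angle(u,v))\,\varphi^{k,l}(u,U,v,V)\,\Omega_k(K;d(u,U))\,\Omega_l(L;d(v,V)).
$$
\end{Theorem}

Two polytopes are in \emph{general relative position} if, for any face of the first and any face of the second whose dimensions add up to $d$, the parallel linear subspaces meet only in $0$. A support function is \emph{of class $C^{1,1}$} if it is differentiable away from $0$ and its gradient is Lipschitz on $S^{d-1}$.

\begin{Theorem}\label{limit}
Let $K,L\subset\rd$ be convex bodies. The formula
\begin{equation}\label{IR}
V_{k,l}(K,L)=\iint F_{k,l}(\angle(u,v))\,\varphi^{k,l}(u,U,v,V)\,\Omega_k(K;d(u,U))\,\Omega_l(L;d(v,V))
\end{equation}
is valid, with an absolutely convergent integral, in each of the following cases:
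\begin{enumerate}
\item[{\rm (a)}] $L$ is replaced by $\rho L$, for Haar-almost every $\rho\in O(d)$;
\item[{\rm (b)}] one of $K,L$ has a support function of class $C^{1,1}$;
\item[{\rm (c)}] $K$ and $L$ are polytopes in general relative position.
\end{enumerate}
\end{Theorem}

\section{An inversion on the Grassmannian}\label{grass}

The operator $T$ does not move $u$, so it acts on the functions on each $G(u^\perp,j)$. Let $\mathcal L_u$ be the linear span of the functions $\langle\cdot,U\rangle^2$, $U\in G(u^\perp,j)$.

\begin{Lemma}\label{inv}
For $0\le j\le d-1$ there is a real polynomial $Q_j$ such that $TQ_j(T)f=f$ for all $u\in S^{d-1}$ and all $f\in\mathcal L_u$.
\end{Lemma}

\begin{proof}
The space $\mathcal L_u$ consists of restrictions of quadratic forms on $\bigwedge_ju^\perp$, so it has finite dimension. It is mapped into itself by $T$, since $Tf$ is an integral of its generators. If $f\in\mathcal L_u$ and $Tf=0$, then $f$ is orthogonal in $L^2(dU)$ to every generator, hence to itself, and so $f=0$. Thus $T$ is invertible on $\mathcal L_u$. By the Cayley--Hamilton theorem, its inverse is a polynomial in $T$. As $T$ commutes with rotations, the same polynomial serves for all $u$.
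\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

For functions on $\Fl(d,k^*)\times\Fl(d,l^*)$, let $T_1$ and $T_2$ denote $T$ acting on the first and on the second flag. These operators commute, by Fubini's theorem. They preserve continuity, since $u^\perp$ can locally be identified with $\R^{d-1}$ by an isometry depending continuously on $u$. We define
$$
\varphi^{k,l}=(\gamma_k\gamma_l)^{-1}\,Q_{k^*}(T_1)\,Q_{l^*}(T_2)\,\Delta .
$$
This is a continuous function. For fixed $(u,v)$, the operators $T_1,T_2$ do not increase the supremum norm in the two subspace variables. Since $0\le\Delta\le\sin^2\theta$, it follows that
\begin{equation}\label{phibound}
|\varphi^{k,l}|\le\const\cdot\sin^2\theta .
\end{equation}

For fixed $u,v,B$, the function $A\mapsto\Delta(u,A,v,B)$ belongs to $\mathcal L_u$. Indeed, it is either zero or equal to $\|u\wedge B\wedge v\|^2\langle A,Z\rangle^2$, where $Z\in G(u^\perp,k^*)$ is the orthogonal complement of the span of $u$, $B$ and $v$. In the same way, $B\mapsto\Delta(u,A,v,B)$ belongs to $\mathcal L_v$. Two applications of Lemma \ref{inv} give
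\begin{equation}\label{equation}
\gamma_k\gamma_l\,T_1T_2\varphi^{k,l}=T_1Q_{k^*}(T_1)\,T_2Q_{l^*}(T_2)\,\Delta=\Delta .
\end{equation}
The bounded factor $F^{(\ep)}_{k,l}(\theta)$ depends only on $(u,v)$. Hence Proposition \ref{flagcurv}, applied to each flag, yields
$$
\iint F^{(\ep)}_{k,l}\,\varphi^{k,l}\,d\Omega_k(K)\,d\Omega_l(L)
=\iint F^{(\ep)}_{k,l}\,\gamma_k\gamma_l\,T_1T_2\varphi^{k,l}\,d\mu_k(K)\,d\mu_l(L).
$$
By \eqref{equation} and \eqref{Veps}, the right side is $V^{(\ep)}_{k,l}(K,L)$. \qed

\medskip
\noindent{\bf Remark.} Below we use only the properties \eqref{phibound} and \eqref{equation} of $\varphi^{k,l}$. The kernel constructed in \cite{HRW} has these properties too, so the conclusions also apply to it.

\section{Proof of Theorem \ref{limit}}\label{pf2}

This last step is a dominated convergence argument, as in \cite{HRW}. Proposition \ref{flagcurv} gives
\begin{equation}\label{abs}
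\iint F_{k,l}\,|\varphi^{k,l}|\,d\Omega_k(K)\,d\Omega_l(L)=\gamma_k\gamma_l\iint F_{k,l}\,T_1T_2|\varphi^{k,l}|\,d\mu_k(K)\,d\mu_l(L).
\end{equation}
By \eqref{Fbound}, \eqref{phibound} and $\sin\theta\le\|u+v\|$, this is finite whenever
\begin{equation}\label{energy}
\iint_{\{u\ne-v\}}\|u+v\|^{3-d}\,S_k(K,du)\,S_l(L,dv)<\infty .
\end{equation}
In that case we may let $\ep\searrow0$ in Theorem \ref{main}, and we obtain \eqref{IR}. It remains to check \eqref{energy}. Note that $M=\int_{S^{d-1}}\|u+v\|^{3-d}\,\Ha^{d-1}(dv)$ is finite and independent of $u$.

(a) The measure $S_l(\rho L,\cdot)$ is the image of $S_l(L,\cdot)$ under $\rho$, and $\rho v$ is uniformly distributed on the sphere. So the mean over $\rho$ of the integral \eqref{energy} for $K$ and $\rho L$ is $M/(d\kappa_d)$ times the product of the two total masses. In particular, the integral is finite for almost every $\rho$.

(b) By symmetry, let $h_L$ be of class $C^{1,1}$. Then $\nor L$ is the image of $S^{d-1}$ under the Lipschitz map $v\mapsto(\nabla h_L(v),v)$. Since $\BK_J\le1$, it follows from \eqref{mu} that $S_l(L,\cdot)\le\const\cdot\Ha^{d-1}$. So the integral is at most $\const\cdot M\,S_k(K,S^{d-1})$.

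(c) The measure $S_k(K,\cdot)$ is concentrated on the finitely many great subspheres orthogonal to the $k$-faces of $K$, and likewise for $S_l(L,\cdot)$. The subspaces parallel to a $k$-face of $K$ and to an $l$-face of $L$ together span $\rd$, so the corresponding subspheres are disjoint. They are compact and symmetric about $0$. Therefore $\|u+v\|$ is bounded away from zero on the product of the supports. \qed

\section{Sharpness and an example}\label{example}

Condition \eqref{energy} always holds for $d\le3$. In higher dimensions, it is exactly what \eqref{IR} requires.

\begin{Proposition}
If \eqref{energy} fails, then the positive and the negative part of the integrand in \eqref{IR} both have infinite integral.
\end{Proposition}

\begin{proof}
Fix $u\ne\pm v$. If $A,B$ are orthogonal subspaces of $u^\perp\cap v^\perp$, then $\Delta(u,A,v,B)=\sin^2\theta$. Hence \eqref{equation} shows that
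$$
\iint|\varphi^{k,l}(u,U,v,V)|\,dU\,dV\ge(\gamma_k\gamma_l)^{-1}\sin^2\theta .
$$
Now let $A,B$ be arbitrary. The measure of the set of $(U,V)$ with $\langle A,U\rangle^2\langle B,V\rangle^2<\delta$ does not depend on $u,A,v,B$, and it tends to $0$ with $\delta$. By \eqref{phibound}, we can fix $\delta>0$ so that this set always contributes at most half of the above integral. Consequently,
$$
T_1T_2|\varphi^{k,l}|\ge\frac{\delta}{2\gamma_k\gamma_l}\sin^2\theta .
$$
For $\pi/2\le\theta<\pi$, restricting the integral defining $F_{k,l}$ to $1/3\le\tau\le2/3$ shows that $F_{k,l}(\theta)$ is at least a positive multiple of $\sin^{1-d}\theta$. In this range $\sin\theta$ is comparable to $\|u+v\|$, while the range $\theta<\pi/2$ contributes a finite amount to \eqref{energy}. So \eqref{abs} is infinite. On the other hand, the truncated integrals in Theorem \ref{main} stay between $0$ and $V_{k,l}(K,L)$. By monotone convergence, both parts must have infinite integral.
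\end{proof}

For example, let $K=L$ be a square in $\R^4$ and $k=l=2$. Then $S_2(K,\cdot)$ is a positive multiple of arc length on the great circle orthogonal to $K$. Since $\|u+v\|^{-1}$ is not integrable over this circle, the integral in \eqref{IR} does not exist. This is the example that was established in \cite[Section 8]{HRW} by computing $\varphi^{2,2}$ explicitly.

\end{document}
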